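# A short proof of Luo's theorems on rank-determining sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that every vertex set of a metric graph is rank-determining and, more generally, that a set is rank-determining exactly when it meets every special open set. We give short self-contained proofs of both theorems. They use no reduced divisors, burning algorithm, orientations or Riemann–Roch theory. The main step is to take one pointwise maximum of rational functions.

## 1. Introduction

### Definitions

Let $\Gamma$ be a compact connected metric graph of genus $g$. A *vertex set* is a nonempty finite set that cuts $\Gamma$ into open intervals, each with two distinct ends. The closures of these intervals are the *edges*, and a *segment* is a subinterval of an edge. A *direction* at $x$ is a germ of a segment starting at $x$. The *valence* of $x$ is the number of directions at $x$.

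A *divisor* $D$ is a finite integer combination of points of $\Gamma$. We say that $D$ has $D(x)$ *chips* at $x$. A *rational function* $f$ is a continuous piecewise linear function with integer slopes. The coefficient of $\operatorname{div}f$ at $x$ is the sum of the outgoing slopes of $f$ at $x$. The divisors *equivalent* to $D$ are those of the form $D_f=D+\operatorname{div}f$, and they all have the same degree. Put
$$R(D)=\{f: D_f\ge0\},\qquad |D|=\{D_f:f\in R(D)\},\qquad Z(D)=\{x\in\Gamma:|D-x|\neq\emptyset\}.$$
Thus $Z(D)$ is the set of points where some member of $|D|$ has a chip. It depends only on the equivalence class of $D$, so whenever it is nonempty we may assume $D\ge0$.

Let $A\subseteq\Gamma$ be nonempty. The *restricted rank* $r_A(D)$ is $-1$ if $|D|=\emptyset$. Otherwise it is the largest $s$ such that $|D-x_1-\dots-x_s|\ne\emptyset$ for all $x_1,\dots,x_s\in A$. The set $A$ is *rank-determining* if $r_A(D)=r_\Gamma(D)$ for every $D$. Put
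$$\mathcal L(A)=\bigcap_{D\,:\,A\subseteq Z(D)}Z(D).$$

A connected open set $U$ meets each edge in at most two intervals. Hence $\partial U$ is finite, and $U^c=\Gamma\setminus U$ is a finite graph, among whose vertices we include $\partial U$. For $x\in U^c$, let $d_U(x)$ be the number of directions at $x$ that enter $U$. This number is positive exactly on $\partial U$. A nonempty connected open set $U$ is *special* if every component of $U^c$ contains a point with $d_U\ge2$. In particular, $\Gamma$ is special.

### The theorems

**Theorem A.** *Every vertex set of $\Gamma$ is rank-determining.*

**Theorem B.** *Let $A$ be any nonempty subset of $\Gamma$. A point lies in $\mathcal L(A)$ if and only if every special set containing it meets $A$. The set $A$ is rank-determining if and only if it meets every special set.*

**Corollary C.** *There is a rank-determining set of $g+1$ points. Homeomorphisms of metric graphs preserve rank-determining sets and commute with $\mathcal L$.*

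All three statements are due to Luo [L, Theorems 1.5, 1.6, 1.8, 3.16 and 3.22].

### Earlier proofs

Luo starts from the existence and uniqueness of reduced divisors. He extends Dhar's burning algorithm to metric graphs, builds a reduction algorithm on it, and proves that this algorithm terminates. See [J] for an exposition of rank-determining sets.

Amini [A] gave a simpler proof of Theorem A, based on an explicit description of how a reduced divisor varies with its base point. Hladký, Král' and Norine [HKN] derive Theorem A from a rank formula in Riemann–Roch theory. Backman [B] reproved the characterization of rank-determining sets using non-special divisors, acyclic orientations and path reversals.

Closest to our argument is a short lemma of van Dobben de Bruyn and Gijswijt [DG, Lemma 2.6], which gives a rank-one analogue of Theorem A for finite graphs. They consider a component of the set that chips cannot reach and push chips into it, as we do. Their proof uses reduced divisors.

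### What is new

The contribution is the proof. Suppose $D\geq 0$. Every function in $R(D)$ is constant on a connected open set $U$ that chips cannot reach. Functions that bring chips to different points of $\partial U$ can therefore be normalized to agree on $\overline U$. Their maximum then brings chips to all of these points at once.

This observation replaces the theory of reduced divisors. Theorem A follows in a few lines, with no limiting or extremal argument. Theorem B needs in addition that $Z(D)$ is closed, which we prove directly. One short lemma on cycles serves both for the converse half of Theorem B and for the bound $g+1$. No result from the literature is assumed.

Several ingredients are known. Closure of $R(D)$ under maxima is standard [HMY], and so are the slope bound and the compactness of $|D|$ [GK, MZ]. Lemma 3 is Luo's reduction to rank one. The divisor in Proposition 7 is a variant of his, and we test it by the usual device of looking at the set where a function is largest [BN].

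## 2. Maxima, and the proof of Theorem A

**Lemma 1.** *Let $f_1,\dots,f_k\in R(D)$ and $h=\max_i f_i$. Then $D_h(x)\ge D_{f_i}(x)$ whenever $h(x)=f_i(x)$. In particular, $h\in R(D)$.*

*Proof.* The function $h-f_i$ is nonnegative and vanishes at $x$, so its outgoing slopes at $x$ are nonnegative. ∎

**Lemma 2.** *Let $D\ge0$ and $f\in R(D)$. If $f$ is linear with slope $s\neq0$ on an open segment, then that segment lies in $Z(D)$, and $|s|\le\deg D$.*

*Proof.* Let $x$ be a point of the segment. Constants lie in $R(D)$, so $h=\max(f,f(x))$ lies in $R(D)$ by Lemma 1. The effective divisor $D_h$ has $D(x)+|s|$ chips at $x$. ∎

**Lemma 3.** *A nonempty set $A$ is rank-determining if and only if $\mathcal L(A)=\Gamma$, that is, if and only if $A\subseteq Z(D)$ always implies $Z(D)=\Gamma$.*

*Proof.* The condition says that $r_A(D)\ge1$ implies $r_\Gamma(D)\ge1$, so it is necessary.

Conversely, assume the condition. Suppose that $|D-x_1-\dots-x_s|\neq\emptyset$ for all $x_1,\dots,x_{i-1}\in\Gamma$ and $x_i,\dots,x_s\in A$. For any such points, $Z(D-\sum_{j\ne i}x_j)$ contains $A$ and so equals $\Gamma$. Hence $x_i$ too may range over $\Gamma$. Applying this for $i=1,\dots,s$ shows that $r_A(D)\ge s$ implies $r_\Gamma(D)\ge s$. The inequality $r_\Gamma\le r_A$ is trivial. ∎

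**Proof of Theorem A.** By Lemma 3, it suffices to show that $Z(D)=\Gamma$ whenever $Z(D)$ contains every vertex. Suppose that a point $x$ of an edge $e=[a,b]$ is not in $Z(D)$. We may assume that $D\ge0$ and that $D$ has a chip at $a$. Choose $f\in R(D)$ such that $D_f$ has a chip at $b$.

Let $p$ and $q$ be the nearest points of $e$, one on each side of $x$, at which $D$ or $D_f$ has a chip. They are distinct because $a\ne b$. On the segment $I=(p,q)\subseteq e$ we have $\operatorname{div}f=0$, so $f$ is linear there. Since $x\notin Z(D)$, Lemma 2 shows that $f$ is a constant $c$ on $\overline I$.

By Lemma 1, applied to $f$ and $c$, the divisor $D_{\max(f,c)}$ is effective and has chips at both $p$ and $q$. Slide these two chips towards each other at equal speed until one reaches $x$. Formally, add the divisor of $-\min(\operatorname{dist}(\cdot,I^c),\operatorname{dist}(x,I^c))$. This shows $x\in Z(D)$, a contradiction. ∎

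## 3. Proof of Theorem B and Corollary C

**Lemma 4.** *The set $Z(D)$ is closed.*

*Proof.* We may assume $D\ge0$. Let $d=\deg D$, and fix a vertex set containing the support of $D$. Suppose that $x_n\to x$ and that $D_{f_n}\ge0$ has a chip at $x_n$. Normalize $f_n(x)=0$.

The $d$ chips of $D_{f_n}$ cut the edges into segments on which $f_n$ is linear. By Lemma 2, the slopes are integers in $[-d,d]$. Label the chips, and record the vertex or open edge containing each one, their order along each edge (with ties), and the slopes. Only finitely many records are possible. Pass to a subsequence on which the record is constant and every chip converges.

Then $f_n$ converges to a rational function $f$ with the recorded slopes on the limiting segments. A segment that shrinks to a point makes opposite contributions to $\operatorname{div}f_n$ at its two ends, so coefficients simply add when points collide. Hence $D_f$ is the sum of the limits of the chips. It is effective and has a chip at $x$. ∎

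**Proposition 5.** *Every component $U$ of $\Gamma\setminus Z(D)$ is special.*

*Proof.* We may assume $U\neq\Gamma$ and $D\ge0$. By Lemma 4, $U$ is open and $\partial U\subseteq Z(D)$. For each $p\in\partial U$, choose $f_p\in R(D)$ such that $D_{f_p}$ has a chip at $p$. By Lemma 2, $f_p$ is constant on $U$, so we may normalize it to vanish on $\overline U$. Put $h=\max_p f_p$. By Lemma 1, $D_h$ is effective and has a chip at every point of $\partial U$.

Suppose that $d_U\le1$ on some component $X$ of $U^c$. The set $X\cap\partial U$ is nonempty because $\Gamma$ is connected. For small $\varepsilon>0$, add to $D_h$ the divisor of $-\min(\operatorname{dist}(\cdot,X),\varepsilon)$. This moves exactly one chip from each point of $X\cap\partial U$ into $U$. The result is a member of $|D|$ with a chip in $U$, a contradiction. ∎

**Lemma 6.** *Let $V$ be special. Let $B\subseteq V^c$ consist of points of valence two and meet every cycle contained in $\overline V$. Then $V^c=B$.*

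*Proof.* Let $X$ be a component of $V^c$, and choose $x\in X$ with $d_V(x)\ge2$. Since $V$ is path-connected, $V\cup\{x\}$ contains a cycle. This cycle meets $B$, so $x\in B$. Thus $x$ has only two directions, and both enter $V$. Hence $X=\{x\}\subseteq B$. ∎

**Proposition 7.** *For every special set $U$ there is a divisor $D$ with $Z(D)=U^c$.*

*Proof.* Choose a spanning tree in each component of the graph $U^c$, and let $B$ be the set of midpoints of the remaining edges of $U^c$. Then $B$ is disjoint from $\partial U$ and meets every cycle in $U^c$. Also, $X\setminus B$ is connected for each component $X$ of $U^c$. Let $D$ consist of one chip at each point of $\partial U\cup B$.

*Step 1: $Z(D)$ is disjoint from $U$.* Let $f\in R(D)$, and let $M$ be the nonempty closed set where $f$ attains its maximum. At a point of $M$, the slope of $f$ is at most $-1$ in each direction leaving $M$, and is $0$ in the other directions. Since $D_f\ge0$,
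$$\text{at most }D(x)\text{ directions leave }M\text{ at each }x\in M.\tag{$*$}$$

Suppose that $M\cap U=\emptyset$. At any $x\in M\setminus B$, the $d_U(x)$ directions entering $U$ all leave $M$, and $d_U(x)\ge D(x)$. By $(*)$, no other direction leaves $M$, and $d_U(x)=D(x)\le1$. So for each component $X$ of $U^c$, the set $M\cap(X\setminus B)$ is open and closed in the connected set $X\setminus B$. It omits a point with $d_U\ge2$, so it is empty. Hence $M\subseteq B$. But then two directions leave $M$ at each of its points, contradicting $(*)$.

So $M$ meets $U$. As $D$ vanishes on $U$, $(*)$ shows that $M\cap U$ is open and closed in $U$. Therefore $f$ is constant on $U$, and $D_f$ has no chip in $U$.

*Step 2: $Z(D)$ contains $U^c$.* Since $\partial U\subseteq Z(D)$, Step 1 shows that $U$ is a component of $\Gamma\setminus Z(D)$. Suppose that $V$ is another component. It is special by Proposition 5. Moreover $\overline V\subseteq U^c$ and $B\subseteq Z(D)\subseteq V^c$. Lemma 6 gives $V^c=B$, which is impossible because $U\subseteq V^c$. ∎

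**Proof of Theorem B.** If $v\notin\mathcal L(A)$, then some $Z(D)$ contains $A$ but not $v$. The component of $v$ in $\Gamma\setminus Z(D)$ misses $A$, and it is special by Proposition 5.

Conversely, suppose that a special set $U$ contains $v$ and misses $A$. Proposition 7 gives a divisor $D$ such that $Z(D)=U^c$ contains $A$ but not $v$. Hence $v\notin\mathcal L(A)$.

This proves the first assertion. The second follows from it by Lemma 3. ∎

**Proof of Corollary C.** Let $B$ consist of one interior point from each of the $g$ edges outside a spanning tree of $\Gamma$, and let $v$ be any point not in $B$. By Lemma 6, a special set that misses $B$ equals $\Gamma\setminus B$, so it contains $v$. By Theorem B, $B\cup\{v\}$ is rank-determining.

The definition of a special set is purely topological, so the statements about homeomorphisms also follow from Theorem B. ∎

**Remark.** The results carry over to tropical curves, in which leaf edges may have infinite length. Let $\psi$ collapse a set of leaf edges. Every point $x$ is equivalent to $\psi(x)$, and $\psi_*\operatorname{div}f$ is the divisor of the restriction of $f$ to the remaining graph. Hence $Z(D)=\psi^{-1}(Z(\psi_*D))$, whether the collapsed edges are finite or infinite. Replacing infinite edges by finite ones therefore changes neither $\mathcal L$ nor the special sets, and Lemma 3 holds with the same proof.
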